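\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\oX}{{\overline X}}
\newcommand{\tX}{{\widetilde X}}
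\newcommand{\tS}{{\widetilde\Sigma}}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{{\mathrm{gap}}}
\newcommand{\hyp}{{\mathrm{hyp}}}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Almost-domination and the Relative Anosov Property\\ for Cyclic Parabolic $\SO_0(2,n+2)$-Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stable non-maximal $\alpha_1$-cyclic parabolic $\SO_0(2,n+2)$-Higgs bundles satisfying assumption A, with arbitrary weights and residues. We prove that the corresponding representations are always discrete and faithful. We determine exactly which of them are $\{\alpha_2\}$-almost dominated, and which are relatively $\{\alpha_2\}$-Anosov, in terms of the residues of the Higgs field. This extends results of Filip and Zhang, and replaces Zhang's hypothesis of non-zero weights by a necessary and sufficient condition.
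\end{abstract}

\tableofcontents

\section{Introduction}

Anosov representations, introduced by Labourie \cite{Lab}, play the role of convex cocompact representations in higher rank. The non-Abelian Hodge correspondence describes the reductive representations of a surface group by Higgs bundles. Since it passes through a non-linear PDE, the Anosov property can rarely be read off from the Higgs bundle.

This article concerns a family for which it can. Let $\oX$ be a compact Riemann surface and $D\subset\oX$ a finite set, possibly empty, such that $X=\oX\setminus D$ is hyperbolic of finite area. An \emph{$\alpha_1$-cyclic} parabolic $\SO_0(2,n+2)$-Higgs bundle, $n\geqslant1$, has the shape
\begin{equation}\label{eq:cyclic}
\LL_{-2}\xrightarrow{\ \tau^\vee\ }\LL_{-1}\xrightarrow{\ \beta^\vee\ }\LL_0\xrightarrow{\ \beta\ }\LL_1\xrightarrow{\ \tau\ }\LL_2,
\qquad \LL_2\xrightarrow{\ \gamma\ }\LL_{-1},\qquad \LL_1\xrightarrow{\ \gamma^\vee\ }\LL_{-2}.
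\end{equation}
Here $\LL_0$ is an orthogonal bundle of rank $n$, the other $\LL_i\cong\LL_{-i}^\vee$ are line bundles, $\beta\neq0$, and $\tau$ has no zero on $X$. \emph{Assumption A} requires $\tau$ to be an isomorphism of parabolic line bundles at the punctures as well.

For closed surfaces and $n=1$, Collier, Tholozan and Toulisse \cite{CTT} asked whether the non-maximal members of this family are Anosov. Filip \cite{Fil} treated the case $\gamma\equiv0$, also with punctures. Zhang \cite[Theorem 1.3]{Zha} allowed any $\gamma$ and proved the following. If the Higgs bundle is stable, satisfies assumption A and $\pardeg\LL_1<\deg\KK_\oX(D)$, and \emph{has non-zero weights}, then its representation is $\{\alpha_2\}$-almost dominated. He noted that the proof extends to $n>1$, and to punctures of weight zero at which $\gamma$ has no residue. More recently Bronstein, Davalo and Li \cite{BDL}, building on \cite{BD}, obtained Anosov representations from restricted Slodowy slices over closed surfaces, together with estimates over the disk. The members of \eqref{eq:cyclic} in their minimal slice are those with $\gamma\equiv0$.

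Zhang's proof rests on a uniform gap between the norms of $\tau$ and $\gamma$. This gap closes at every puncture where $\gamma$ has a residue (Remark~\ref{rem:nogap}), which leaves the following question.

\begin{question}\label{q:main}
Does almost-domination hold without the hypothesis on the weights? If not, when does it hold?
\end{question}

The answer depends only on the residues. At $x_j\in D$, let $\mathrm r_j(\beta)$ and $\mathrm r_j(\gamma)$ be the graded residues of $\beta$ and $\gamma$. In a coordinate $z$ centered at $x_j$, define $\kappa_j\in\mathbb C$ by
\[
\tfrac14\tr\Phi^4=(\kappa_j+O(z))\,(\dd z/z)^4 ,
\]
where $\Phi$ is the Higgs field. We call the puncture $x_j$
\begin{itemize}
\item \textbf{degenerate} if $\mathrm r_j(\gamma)\neq0$ and $\mathrm r_j(\beta)=0$ (this forces $\kappa_j=0$);
\item \textbf{cuspidal} if $\kappa_j=0$ and $x_j$ is not degenerate;
\item \textbf{quasi-hyperbolic} if $\kappa_j\in(0,\infty)$;
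\item \textbf{loxodromic} if $\kappa_j\in\mathbb C\setminus[0,\infty)$.
\end{itemize}
All the punctures allowed in \cite{Fil,Zha} are cuspidal. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\EE,\Phi)$ be a stable $\alpha_1$-cyclic parabolic $\SO_0(2,n+2)$-Higgs bundle satisfying assumption A and $\pardeg\LL_1<\deg\KK_\oX(D)$. Then the corresponding representation $\rho$ is discrete and faithful. Moreover:
\begin{itemize}
\item[(1)] $\rho$ is $\{\alpha_2\}$-almost dominated if and only if no puncture is degenerate.
\item[(2)] $\rho$ is relatively $\{\alpha_2\}$-Anosov if and only if every puncture is cuspidal or loxodromic. In that case it is Anosov relative to the subgroups of the cuspidal punctures.
\item[(3)] $\rho$ is $\{\alpha_2\}$-Anosov if and only if every puncture is loxodromic.
\end{itemize}
\end{theorem}

For $\SO_0(2,3)$, part (1) says that $\rho$ fails to be almost dominated exactly when, at some puncture of weight zero, $\gamma$ has a residue and $\beta$ does not. This happens already on the thrice-punctured sphere (Example~\ref{ex:pants}), so the hypothesis on the weights cannot simply be deleted. Quasi-hyperbolic punctures give almost dominated representations which are not relatively Anosov. Their monodromy is analogous to the quasi-hyperbolic holonomy of convex projective surfaces found by Loftin \cite{Lof}.

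The first step is an inequality which needs no gap, no finiteness and no additive constant. Let $|\tau|$ and $|\gamma|$ be the length elements defined by a harmonic metric, and put
\[
g_\tau=|\tau|^2,\qquad g_\gap=(|\tau|-|\gamma|)^2 .
\]
For $x,y$ in the universal cover $\tX$, let $\mu(x,y)$ be the vector-valued distance between their images under the harmonic map, and let $d_\gap(x,y)$ be their $g_\gap$-distance.

\begin{theorem}\label{thm:gap}
Consider a Higgs bundle \eqref{eq:cyclic} over an arbitrary Riemann surface $X$, with a split harmonic metric such that $g_\tau$ is complete. Then
\[
\alpha_2(\mu(x,y))\geqslant d_\gap(x,y)\qquad\text{for all }x,y\in\tX .
\]
Unless $|\gamma|\equiv|\tau|$, the monodromy representation is discrete and faithful.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main}(1) says that the only obstruction to almost-domination is a peripheral element $\sigma$ with $\alpha_2(\mu(\rho(\sigma^k)))$ bounded. This is false without assumption A (Example~\ref{ex:noA}). It is also false without the bound on the degree, even when $D=\emptyset$ \cite[Section 3.2]{Zha}. We do not classify the almost dominated representations outside these two hypotheses.
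\end{remark}

Following Filip, we study the $\LL_2$-component $v_2$ of a flat real section $v$. In \cite{Fil,Zha} this is done by Morse theory for $|v_2|^2$, whose gradient estimate needs the gap. We use instead the conformal metric $|\tau(v_1)|^2$, which depends on $v$. The key point is that the tangential part of $v_2$ is monotone along its geodesics. Monotonicity along the geodesics of a fixed metric is the basis of the nested cones of \cite{BDL}. Letting the metric depend on $v$ removes $\beta$ from the computation altogether. This gives Theorem~\ref{thm:gap}. As $g_\gap$ may be incomplete, Theorem~\ref{thm:main} then requires a separate study of the excursions of these geodesics towards the punctures.

\paragraph{Structure of the article}
Section~\ref{sec:pre} collects the background. Section~\ref{sec:cyclic} estimates the Higgs field. Section~\ref{sec:geo} proves the monotonicity formula and Theorem~\ref{thm:gap}, and studies flat sections near the punctures. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and gives the examples.

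\section{Preliminaries}\label{sec:pre}

We write $A\lesssim B$ if $A\leqslant CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The positive constants $C$ and $\eps$ may change from line to line. They may depend on the Higgs bundle, but never on the points or flat sections under consideration.

\subsection{Lie Theory Background}

Let $(V,Q)$ be a real quadratic space of signature $(2,n+2)$ and $G=\SO_0(V,Q)$. The singular values of $g\in G$ are $e^{\pm\mu_1},e^{\pm\mu_2},1,\dots,1$ with $\mu_1\geqslant\mu_2\geqslant0$. The Cartan projection is $\mu(g)=(\mu_1,\mu_2)$, and the simple roots are $\alpha_1=\mu_1-\mu_2$ and $\alpha_2=\mu_2$. The symmetric space of $G$ is the space of positive definite planes in $V$. If two such planes are at vector-valued distance $(\mu_1,\mu_2)$, the $Q$-orthogonal projection from one to the other has singular values $\cosh\mu_1$ and $\cosh\mu_2$.

We say that $A\in\mathrm O(V,Q)$ is \textbf{$\alpha_2$-proximal} if it has two eigenvalues of modulus greater than $1$, counted with multiplicity. Fix any norm $|\cdot|$ on $V$.

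\begin{lemma}\label{lem:prox}
If $A$ is $\alpha_2$-proximal, then $|v|\lesssim e^{-\eps k}\left(|A^kv|+|A^{-k}v|\right)$ for all $k\in\mathbb N$ and all $v$ with $Q(v)\geqslant0$.
\end{lemma}

\begin{proof}
Split $V=V_+\oplus V_0\oplus V_-$ according to whether the eigenvalues have modulus $>1$, $=1$ or $<1$. The spaces $V_\pm$ are dual isotropic planes, so $V_0=(V_+\oplus V_-)^\perp$ is negative definite. Hence $Q(v)\geqslant0$ implies $|v|\lesssim|v_+|+|v_-|$. Finally $|v_\pm|\lesssim e^{-\eps k}|A^{\pm k}v_\pm|\lesssim e^{-\eps k}|A^{\pm k}v|$.
\end{proof}

\subsection{Anosov Representations and Almost-domination}

Let $\Gamma=\pi_1(X)$, let $d$ be the distance of the hyperbolic metric $g_\hyp$ on $\tX$, and fix $x_0\in\tX$.

\begin{definition}
A representation $\rho\colon\Gamma\to G$ is \textbf{$\{\alpha_2\}$-almost dominated} if there are $C,\eps>0$ with $\alpha_2(\mu(\rho(\sigma)))\geqslant\eps\,d(x_0,\sigma x_0)-C$ for all $\sigma\in\Gamma$.

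Suppose $\Gamma$ is hyperbolic relative to a collection $\mathcal P$ of subgroups. Then $\rho$ is \textbf{$\{\alpha_2\}$-Anosov relative to $\mathcal P$} if there is a continuous, equivariant, transverse and strongly dynamics-preserving map from the Bowditch boundary to the space of isotropic planes of $V$ \cite[Definition 1.1]{ZZ}. It is \textbf{relatively $\{\alpha_2\}$-Anosov} if this holds for some $\mathcal P$, and \textbf{$\{\alpha_2\}$-Anosov} if it holds for $\mathcal P=\emptyset$.
\end{definition}

We use this notion only through the next two facts.

\begin{fact}[{\cite[Sections 1.3 and 4]{ZZ}}]\label{fact:ZZ}
Let $\rho$ be $\{\alpha_2\}$-Anosov relative to $\mathcal P$, and let $\sigma$ have infinite order. Then $\alpha_2(\mu(\rho(\sigma^k)))\to\infty$. If $\sigma$ is conjugate into a member of $\mathcal P$, all eigenvalues of $\rho(\sigma)$ have modulus $1$. Otherwise $\rho(\sigma)$ is $\alpha_2$-proximal.
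\end{fact}

\begin{fact}[{\cite[Theorem 1.4]{KLP}, \cite{KL}, \cite[Section 4]{ZZ}}]\label{fact:KLP}
Let $Z$ be equivariantly bi-Lipschitz to the convex hull of the limit set of a geometrically finite Fuchsian group $\Gamma$. Let $F$ be a $\rho$-equivariant Lipschitz map from $Z$ to the symmetric space, with $\alpha_2(\mu(F(x),F(y)))\geqslant\eps\,d_Z(x,y)-C$ for all $x,y\in Z$. Then $\rho$ is $\{\alpha_2\}$-Anosov relative to the cusp subgroups.
\end{fact}

\subsection{Parabolic Higgs Bundles}

Our conventions are those of \cite[Section 2.3]{Zha}. Near $x_j\in D$, a parabolic bundle has a holomorphic frame $(s_k)$ with weights $\delta_k\in(-1/2,1/2)$. A metric is \textbf{adapted} if $\|s_k\|=|z|^{-\delta_k+o(1)}$, and the parabolic degree is the degree minus the sum of all weights. A Higgs field has the form $\phi(z)\,\dd z/z$ with $\phi$ holomorphic, and the entry of $\phi(0)$ from $s_l$ to $s_k$ vanishes when $\delta_k>\delta_l$. The entries of $\phi(0)$ with $\delta_k=\delta_l$ form the \textbf{graded residue} $R$. It has the same eigenvalues as $\phi(0)$.

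A parabolic $\SO_0(2,n+2)$-Higgs bundle is an orthogonal sum $\EE=\UU\oplus\VV$ of parabolic orthogonal bundles of ranks $2$ and $n+2$ with trivial determinants, together with a Higgs field $\Phi$. The field exchanges $\UU$ and $\VV$, and is symmetric for the bilinear form $B$ of $\EE$. Stability means that each $\Phi$-invariant isotropic subbundle $\UU'\oplus\VV'$ has non-positive parabolic degree, and negative parabolic degree if $\VV'\neq0$.

Given a nilpotent endomorphism, assign the degrees $m,m-2,\dots,-m$ to the successive vectors of each Jordan chain of length $m+1$. The \textbf{weight filtration} has as its term $W_k$ the span of the vectors of degree at most $k$. The \textbf{degree} of a general vector is the least $k$ such that it lies in $W_k$.

\subsection{Hitchin--Kobayashi Correspondence}

A stable parabolic $\SO_0(2,n+2)$-Higgs bundle has an adapted harmonic metric $h$, unique up to automorphisms \cite{Sim,BGM}. It makes $\UU$ and $\VV$ orthogonal, and $h(a,a')=B(a,\overline{a'})$ for a real structure on $\EE$. With $\nabla$ the Chern connection, $\nabla+\Phi+\Phi^*$ is flat and real. Let $V$ be the space of flat real sections over $\tX$. It carries the monodromy $\rho$ and the invariant form $Q=\frac12(h_\UU\oplus-h_\VV)$. We write $\|v\|_y^2=\frac12h_y(v,v)$. The harmonic map sends $y\in\tX$ to the positive plane $U_y\subset V$ of real vectors of $\UU_y$. We compute Cartan projections at $U_{x_0}$, so that $\mu(\rho(\sigma))=\mu(x_0,\sigma x_0)$.

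For a puncture $x_j$, identify $\tX$ with the upper half-plane $\{\zeta=s+\iu\,r:r>0\}$ so that $z=e^{2\pi\iu\zeta}$ is a coordinate at $x_j$. Let $H=\{r\geqslant r_0\}$. We fix $r_0\geqslant1$ so large that these horoballs and their translates are pairwise disjoint and miss $x_0$. Points of $\tX$ outside the open horoballs are called \textbf{thick}; they form a cocompact set. Let $T=\rho(\sigma)^{-1}$ for the deck transformation $\sigma(\zeta)=\zeta+1$, so that $\|v\|_{\zeta+1}=\|Tv\|_\zeta$.

The following is Simpson's description of a tame harmonic bundle at a puncture; see \cite[Synopsis and Sections 2, 5, 7]{Sim}, and also \cite{Moc}.

\begin{fact}\label{fact:Simpson}
Let $\lambda_i$ be the eigenvalues of $R$, and let $S=H\cap\{0\leqslant s\leqslant1\}$.
\begin{itemize}
\item[(1)] On $H$ we have $|\Phi|\lesssim|\dd\zeta|$.
\item[(2)] For $a\in\R$, consider the complex flat sections whose norm on $S$ is $O(|z|^{a'})$ for all $a'<a$. They form a $T$-invariant subspace. The eigenvalues of $T$ on it have moduli $e^{4\pi\im\lambda_i}$, where $i$ runs over the indices with $-2\re\lambda_i\geqslant a$.
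\end{itemize}
If $R$ is nilpotent, then in addition:
\begin{itemize}
\item[(3)] On $H$ we have $|\Phi|\lesssim|\dd\zeta|/r$. A frame vector of weight $\delta$ and of degree $k$ for $R$ has squared norm $\asymp|z|^{-2\delta}r^k$.
\item[(4)] $T=T_e\exp N$, where $T_e$ is semisimple with eigenvalues of modulus $1$, and $N$ is nilpotent, commutes with $T_e$, and has the Jordan type of $R$. If $V=\bigoplus V^{(k)}$ splits the weight filtration of $N$, then $\|v\|^2\asymp\sum_kr^k|v^{(k)}|^2$ on $S$.
\end{itemize}
\end{fact}

\section{\texorpdfstring{$\alpha_1$-cyclic Parabolic $\SO_0(2,n+2)$-Higgs Bundles}{Cyclic Parabolic Higgs Bundles}}\label{sec:cyclic}

\subsection{Definitions and Basic Properties}

\begin{definition}
A parabolic $\SO_0(2,n+2)$-Higgs bundle is \textbf{$\alpha_1$-cyclic} if $\UU=\LL_{-1}\oplus\LL_1$ and $\VV=\LL_{-2}\oplus\LL_0\oplus\LL_2$ as parabolic bundles, $B$ pairs $\LL_i$ with $\LL_{-i}$, and $\Phi$ is as in \eqref{eq:cyclic}, with $\beta\neq0$ and $\tau$ nowhere zero on $X$. It satisfies \textbf{assumption A} if $\LL_1$ and $\LL_2$ have the same weight at each puncture and $\tau\colon\LL_1\to\LL_2\otimes\KK_\oX(D)$ is an isomorphism.
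\end{definition}

The weights of $\LL_0$ are unrestricted. We write $\mathrm r_j(\beta)$ and $\mathrm r_j(\gamma)$ for the blocks of the graded residue that come from $\beta$ and $\gamma$. A harmonic metric is \textbf{split} if it is compatible with $B$ as above and the $\LL_i$ are mutually orthogonal. Conjugation then exchanges $\LL_i$ and $\LL_{-i}$. The following lemma is standard; compare \cite[Section 3.1]{Zha}.

\begin{lemma}\label{lem:split}
The harmonic metric of a stable $\alpha_1$-cyclic parabolic Higgs bundle is unique and split.
\end{lemma}

\begin{proof}
Two harmonic metrics differ by $\exp\xi$, where $\xi$ is a self-adjoint parallel infinitesimal automorphism. The positive eigenspaces of $\xi$ form a $\Phi$-invariant isotropic subbundle $\UU'\oplus\VV'$ of parabolic degree $0$. Stability gives $\VV'=0$, and then $\UU'=0$ because $\tau,\beta\neq0$. So $\xi=0$.

Let $\Theta$ act on $\LL_k$ by $(\iu)^k$. It preserves $B$ and conjugates $\Phi$ to $\iu\,\Phi$, so it is unitary by uniqueness. Hence $\LL_{-1}$, $\LL_0$, $\LL_1$ and $\LL_{-2}\oplus\LL_2$ are mutually orthogonal. Conjugation permutes the two isotropic lines $\LL_{\pm2}$, and it fixes neither since $B(a,\bar a)>0$. So they are orthogonal too.
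\end{proof}

For a split metric, take a coordinate $z$ on $X$ and unit frames $e_i$ of $\LL_i$ for $i\neq0$, with $e_{-i}=\overline{e_i}$. Then $\Phi=\phi\,\dd z$, where
\begin{equation}\label{eq:phi}
\phi e_{-2}=te_{-1},\quad\phi e_{-1}=b,\quad\phi|_{\LL_0}=B(b,\cdot)e_1,\quad\phi e_1=te_2+ce_{-2},\quad\phi e_2=ce_{-1}.
\end{equation}
Here $t,c$ are functions and $b$ is a section of $\LL_0$. We set $|\tau|=|t||\dd z|$ and $|\gamma|=|c||\dd z|$. The characteristic polynomial of $\phi$ is $\lambda^n(\lambda^4-2tc\,B(b,b))$.

Under assumption A, the graded residue $R$ at $x_j$ is also given by \eqref{eq:phi}, now in holomorphic frames, with $t=1$, $c=\mathrm r_j(\gamma)$ and $b=\mathrm r_j(\beta)$. Its characteristic polynomial is $\lambda^n(\lambda^4-\kappa_j)$, with $\kappa_j=2cB(b,b)$. The table below lists all the cases with $\kappa_j=0$. It shows the Jordan chains of length greater than one, up to scalars; $b'$ is a vector with $B(b,b')=1$.
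\begin{equation}\label{eq:table}
\begin{array}{l|l|c}
\text{residues}&\text{Jordan chains}&\text{degrees of }e_1,e_2\\\hline
c=0,\ b=0&e_1\to e_2;\quad e_{-2}\to e_{-1}&1,\,-1\\
c=0,\ B(b,b)\neq0&e_{-2}\to e_{-1}\to b\to e_1\to e_2&-2,\,-4\\
c=0,\ b\neq0,\ B(b,b)=0&b'\to e_1\to e_2;\quad e_{-2}\to e_{-1}\to b&0,\,-2\\
c\neq0,\ b\neq0,\ B(b,b)=0&b'\to e_1\to e_2+ce_{-2}\to e_{-1}\to b&2,\,0\\
c\neq0,\ b=0&e_1\to e_2+ce_{-2}\to e_{-1}&2,\,0
\end{array}
\end{equation}
In the last two rows $e_2-ce_{-2}$ is a chain of length one. The first four rows are the cuspidal punctures, and each has two chain vectors of positive degree. The last row is the degenerate case.

\subsection{Higgs Field Estimates}

The next lemma is the maximum principle argument of \cite[Section 4.3]{CTT} and \cite[Section 3.2]{Zha}.

\begin{lemma}\label{lem:max}
Over any Riemann surface, suppose the harmonic metric is split and $g_\tau$ is complete. Then $g_\tau$ has curvature at least $-4$, and either $|\gamma|<|\tau|$ everywhere or $|\gamma|\equiv|\tau|$.
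\end{lemma}

\begin{proof}
For holomorphic frames $s_1,s_2$ of $\LL_1,\LL_2$, Hitchin's equation and \eqref{eq:phi} give
\[
\partial_z\partial_{\bar z}\ln\|s_1\|^2=|b|^2-|t|^2-|c|^2,\qquad
\partial_z\partial_{\bar z}\ln\|s_2\|^2=|t|^2-|c|^2 .
\]
Since $\tau$ and $\gamma$ are holomorphic, $\partial_z\partial_{\bar z}\ln|t|^2=2|t|^2-|b|^2$, and $\partial_z\partial_{\bar z}\ln|c|^2=2|c|^2-|b|^2$ where $c\neq0$. So $g_\tau$ has curvature $-4+2|b|^2/|t|^2$. The function $u=|c|^2/|t|^2$ satisfies $\Delta_{g_\tau}\ln u=8(u-1)$ away from its zeros, hence $\Delta_{g_\tau}u\geqslant8u(u-1)$ everywhere. On a complete surface with curvature bounded below, this inequality forces $u\leqslant1$ by the Cheng--Yau maximum principle \cite[Theorem 8]{CY}. Then $\Delta_{g_\tau}(1-u)\leqslant8(1-u)$, and the strong maximum principle gives $u<1$ or $u\equiv1$.
\end{proof}

\begin{proposition}\label{prop:Higgs}
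Under the hypotheses of Theorem~\ref{thm:main}, on the horoball $H$ of $x_j$ we have
\[
g_\tau\asymp g_\hyp\quad\text{if }\kappa_j=0,\qquad g_\tau\asymp|\dd\zeta|^2\quad\text{if }\kappa_j\neq0 .
\]
In particular $g_\tau\gtrsim g_\hyp$ on $X$, and $g_\tau$ is complete. Moreover $|\gamma|<|\tau|$ everywhere.
\end{proposition}

\begin{proof}
If $\kappa_j=0$, then $e_1$ and $e_2$ have the same weight, and their degrees in \eqref{eq:table} differ by $2$. Fact~\ref{fact:Simpson}(3) gives $|\tau|\asymp|\dd\zeta|/r$. If $\kappa_j\neq0$, then for large $r$ we have $|\dd\zeta|^4\lesssim|\tr\Phi^4|\lesssim|\tau||\Phi|^3$. Together with Fact~\ref{fact:Simpson}(1), this gives $|\tau|\asymp|\dd\zeta|$.

By Lemma~\ref{lem:max} it remains to exclude $|\gamma|\equiv|\tau|$. In that case $\gamma$ has no zero on $X$. At a puncture, let $\delta$ be the weight of $\LL_1$, and let $m$ be the vanishing order of $\gamma\colon\LL_2\to\LL_{-1}\otimes\KK_\oX(D)$. Then $|\gamma|/|\tau|=|z|^{m+2\delta+o(1)}$, so $m=\delta=0$. Thus $\gamma$ is an isomorphism and $\LL_1$ has zero weights. Since $\tau$ is an isomorphism too, $\LL_1\cong\LL_{-1}\otimes\KK_\oX(D)^2$. Hence $\pardeg\LL_1=\deg\KK_\oX(D)$, contrary to the hypothesis.
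\end{proof}

\begin{remark}\label{rem:nogap}
If $\mathrm r_j(\gamma)\neq0$, the same estimates give $|\gamma|\asymp|\tau|$ near $x_j$. There the function $-\ln u$ is bounded and satisfies $\Delta_{g_\tau}(-\ln u)\geqslant\eps(-\ln u)$. Comparison on large balls shows that it tends to $0$, so $|\gamma|/|\tau|\to1$. We will not use this.
\end{remark}

\section{Geodesic Estimates}\label{sec:geo}

\subsection{A Monotonicity Formula}

In this subsection we assume only the hypotheses of Theorem~\ref{thm:gap}. Let $v\in V$ with $Q(v)=1$, and write $v=\sum v_i$ with $v_i\in\LL_i$ and $v_{-i}=\overline{v_i}$. Put $f=|v_1|$, the norm being that of $h$. Then $1=|v_1|^2-|v_2|^2-\frac12|v_0|^2$, so
\begin{equation}\label{eq:f}
f^2\geqslant1+|v_2|^2,\qquad f\leqslant\|v\|\leqslant\sqrt2f .
\end{equation}
The $\LL_2$-valued $(1,0)$-form $\omega=\tau(v_1)$ is an isomorphism from the real tangent bundle of $\tX$ to $\LL_2$. It defines the complete metric
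\[
g_v=|\omega|^2=f^2g_\tau ,
\]
whose distance we denote by $d_v$. Write $\langle\cdot,\cdot\rangle=\re h$.

\begin{proposition}\label{prop:mono}
Let $\chi$ be a unit speed geodesic of $g_v$, and let $p=-\langle v_2,\omega(\dot\chi)\rangle$. Then
\[
|p|\leqslant|v_2|,\qquad\dot p\geqslant1-\frac{|\gamma|}{|\tau|}.
\]
Equivalently, $\dd p\geqslant f\,\dd\ell_\gap$ along $\chi$, where $\ell_\gap$ is the $g_\gap$-length.
\end{proposition}

\begin{proof}
The vector $\nu=\omega(\dot\chi)$ has norm one, so $|p|\leqslant|v_2|$. Write $v_1=a_1e_1$ and $v_2=a_2e_2$. By \eqref{eq:phi}, the flatness of $v$ gives
\[
\nabla v_2=-(ta_1\,\dd z+\bar c\,\bar a_1\,\dd\bar z)\,e_2,\qquad
\nabla^{0,1}v_1=-(\bar ta_2+\bar c\,\bar a_2)\,\dd\bar z\;e_1 .
\]
As $\tau$ is holomorphic,
\begin{equation}\label{eq:torsion}
\dd^\nabla\omega=-\tau\wedge\nabla^{0,1}v_1=t(\bar ta_2+\bar c\,\bar a_2)\,\dd z\wedge\dd\bar z\;e_2 .
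\end{equation}
Note that $\beta$ appears in none of these formulas.

For a compactly supported variation field $\xi$ along $\chi$, the first variation of the energy $\frac12\int|\omega(\dot\chi)|^2$ is $\int\langle\nabla_{\dot\chi}(\omega(\xi))+\dd^\nabla\omega(\xi,\dot\chi),\nu\rangle$. Integrating by parts, we obtain the geodesic equation
\begin{equation}\label{eq:geod}
\langle\omega(\xi),\nabla_{\dot\chi}\nu\rangle=\langle\dd^\nabla\omega(\xi,\dot\chi),\nu\rangle\qquad\text{for every tangent vector }\xi .
\end{equation}

Fix a point of $\chi$. Choose $z$, $e_1$ and $e_2$ so that at this point $\dd z(\dot\chi)>0$, $a_1>0$ and $t=1$. Then $\dd z(\dot\chi)=1/a_1$, $\nu=e_2$ and $|c|=|\gamma|/|\tau|$. Put $a=a_2/a_1$, so that $|a|\leqslant1$ by \eqref{eq:f}. We have
\[
-\langle\nabla_{\dot\chi}v_2,\nu\rangle=1+\re\bar c .
\]
Now take the vector $\xi$ with $\dd z(\xi)=a$, so that $\omega(\xi)=v_2$. By \eqref{eq:torsion} and \eqref{eq:geod},
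\[
\langle v_2,\nabla_{\dot\chi}\nu\rangle=\re\big((a+\bar c\,\bar a)(a-\bar a)\big).
\]
Subtracting,
\[
\dot p=1+2(\im a)^2+\re\big(\bar c\,(1-|a|^2+\bar a^2)\big).
\]
Since $|a|\leqslant1$, the number $1-|a|^2+\bar a^2$ has modulus at most $1$. Hence $\dot p\geqslant1-|c|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:max} we may assume $|\gamma|<|\tau|$. The projection of $v$ to $U_y$ has norm $f(y)$. Therefore
\begin{equation}\label{eq:cosh}
\cosh\alpha_2(\mu(x,y))=\min\{f(y):v\in U_x,\ Q(v)=1\}.
\end{equation}
Take such a $v$, and join $x$ to $y$ by a $g_v$-geodesic $\chi$. We have $p=0$ at $x$, because $v_2(x)=0$. By \eqref{eq:f}, $f\geqslant\sqrt{1+p^2}$. So Proposition~\ref{prop:mono} gives $\dd(\operatorname{arsinh}p)\geqslant\dd\ell_\gap$, whence $f(y)\geqslant\cosh\ell_\gap(\chi)\geqslant\cosh d_\gap(x,y)$. This proves the inequality.

As $g_\gap$ is a continuous Riemannian metric on $X$, the distances $d_\gap(x_0,\sigma x_0)$ for $\sigma\neq1$ have a positive lower bound. So the elements $\rho(\sigma)$, $\sigma\neq1$, avoid a neighborhood of the identity.
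\end{proof}

\begin{corollary}
If $\gamma\equiv0$ in Theorem~\ref{thm:main}, then $\alpha_2(\mu(x,y))\geqslant\frac12d(x,y)$ for all $x,y\in\tX$. The constant $\frac12$ is optimal whenever some puncture has $\mathrm r_j(\beta)=0$.
\end{corollary}

\begin{proof}
The metric $4g_\tau$ is complete with curvature at least $-1$, so $4g_\tau\geqslant g_\hyp$ by Yau's Schwarz lemma \cite{Yau}. Apply Theorem~\ref{thm:gap}. At a puncture as in the first row of \eqref{eq:table}, Fact~\ref{fact:Simpson}(4) gives $\alpha_2(\mu(T^k))=\ln k+O(1)$, whereas $d(x_0,\sigma^kx_0)=2\ln k+O(1)$.
\end{proof}

\subsection{Flat Sections near the Punctures}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. As before, $Q(v)=1$ and $f=|v_1|\asymp\|v\|$. By flatness, $|\dd\ln\|v\||\lesssim|\Phi|$.

\begin{lemma}\label{lem:mid}
Let $I$ be either a hyperbolic geodesic segment in a cuspidal horoball, or an arc of the boundary of a loxodromic horoball. Suppose $I$ has hyperbolic length $2\ell$, endpoints $y_1,y_2$ and midpoint $y'$. Then
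\[
f(y')\lesssim e^{-\eps\ell}\big(f(y_1)+f(y_2)\big).
\]
\end{lemma}

\begin{proof}
At a loxodromic puncture no fourth root of $\kappa_j$ is real, so two of them have positive imaginary part. By Fact~\ref{fact:Simpson}(2), $T$ is $\alpha_2$-proximal. After a deck transformation, $y'$ lies in a fixed compact set. The points $y_1,y_2$ are within bounded distance of $y'\pm k$, where $k=\lfloor r_0\ell\rfloor$. The claim follows from Lemma~\ref{lem:prox} with $A=T$.

At a cuspidal puncture we compare with a homogeneous model, as in \cite{CZZ}. Put $\mathsf n_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\mathsf a_\theta=\operatorname{diag}(e^{\theta/2},e^{-\theta/2})$. Apply the Jacobson--Morozov theorem in the centralizer of $T_e$, which is reductive. It gives a homomorphism $\eta\colon\SL(2,\R)\to G$ commuting with $T_e$, such that $\eta(\mathsf n_{-1})=\exp N$. The eigenspaces $V^{(k)}$, on which $\eta(\mathsf a_{-\theta})=e^{k\theta/2}$, split the weight filtration of $N$. We claim that
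\begin{equation}\label{eq:model}
\|v\|_{m\cdot\iu}\asymp|\eta(m)^{-1}v|\qquad\text{for all }m\in\SL(2,\R)\text{ with }m\cdot\iu\in H .
\end{equation}
Since $\SO(2)$ is compact, we may take $m=\mathsf n_s\mathsf a_{\ln r}$. For $0\leqslant s\leqslant1$ the claim is Fact~\ref{fact:Simpson}(4), because $m^{-1}=\mathsf n_{-s/r}\mathsf a_{-\ln r}$. It extends to all $s$ by equivariance, because the powers of $T_e$ are bounded and commute with $\eta$.

Now write $I=\{m\mathsf a_\theta\cdot\iu:|\theta|\leqslant\ell\}$. By \eqref{eq:table}, $A=\eta(\mathsf a_1)$ is $\alpha_2$-proximal. Apply Lemma~\ref{lem:prox} to the vector $\eta(m)^{-1}v$ with $k=\lfloor\ell\rfloor$, and use \eqref{eq:model}.
\end{proof}

At a quasi-hyperbolic puncture the harmonic metric does not satisfy such an estimate a priori, and Fact~\ref{fact:Simpson} does not determine the unipotent part of $T$. We obtain that part from the monotonicity formula.

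\begin{lemma}\label{lem:qh}
At a quasi-hyperbolic puncture, $T$ has exactly one eigenvalue of modulus greater than $1$. There is an invariant orthogonal splitting $V=(V_+\oplus V_-)\oplus V_0$, where $V_\pm$ are the expanded and contracted null lines, and $V_0$ has signature $(1,n+1)$. Up to sign, $T|_{V_0}$ is a parabolic isometry. It fixes a null vector $w\neq0$ with $\|w\|\lesssim e^{-\eps r}$ on $H$.
\end{lemma}

\begin{proof}
The non-zero eigenvalues of $R$ are $\pm\lambda$ and $\pm\iu\lambda$, with $\lambda>0$. By Fact~\ref{fact:Simpson}(2), $T$ has one eigenvalue of each of the moduli $e^{\pm4\pi\lambda}$, and all the others have modulus $1$. This gives the splitting. By the same fact, the flat sections that decay like a positive power of $|z|$ form an invariant line, on which $T$ has modulus $1$. This line is stable under conjugation. So it is spanned by a real vector $w\in V_0$ with $Tw=\pm w$. We have $Q(w)=0$, since $|Q(w)|\leqslant\|w\|^2\to0$.

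Up to sign, $T|_{V_0}$ is an isometry of real hyperbolic space, and it is elliptic or parabolic. Suppose it is elliptic. Then $Tv=\pm v$ for some $v\in V_0$ with $Q(v)=1$, and $g_v$ is invariant under $\zeta\mapsto\zeta+1$. As $V_0$ is Lorentzian, $Q(v,w)\neq0$. Hence $\|v\|\geqslant|Q(v,w)|/\|w\|\gtrsim e^{\eps r}$ on $H$.

By Proposition~\ref{prop:Higgs}, $g_v\gtrsim e^{2\eps r}|\dd\zeta|^2$ on $H$, and $g_v\gtrsim g_\hyp$ everywhere. So the periodic function $d_v(\zeta,\zeta+1)$ tends to infinity both as $r\to\infty$ and as $r\to0$. It therefore has a minimum, which gives a closed $g_v$-geodesic in the annulus $\tX/\langle\sigma\rangle$. Along its lift, $p$ is periodic, because $p$ is unchanged when $v$ is replaced by $-v$. But $p$ is strictly increasing by Propositions~\ref{prop:Higgs} and~\ref{prop:mono}. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:short}
Let $y_1,y_2$ lie on the boundary of a quasi-hyperbolic horoball, at distance $L\geqslant1$ in the coordinate $\zeta$. Then
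\[
d_v(y_1,y_2)\lesssim L^{1-\eps}\big(f(y_1)+f(y_2)\big).
\]
\end{lemma}

\begin{proof}
The statement is symmetric in $y_1,y_2$. After a deck transformation and a bounded change of the endpoints, we may assume that $y_1=\iu\,r_0$ and $y_2=y_1+L$, with $L\in\mathbb N$. Put $M=|v|+|T^Lv|\asymp f(y_1)+f(y_2)$. The sign of $T$ does not affect norms, so we assume $Tw=w$.

By the normal form of a parabolic isometry, $V_0$ is the orthogonal sum of two invariant subspaces: a negative definite space $V_\flat$, and a space with a basis $w,w',w''$. After rescaling $w$, we can choose this basis so that the component of $T^kv$ in the second space is
\[
\psi(k)w+\psi'(k)w'+\psi''w'',
\]
where $\psi$ is a polynomial of degree at most $2$, and so that $Q$ takes the value $2\psi\psi''-\psi'^2$ on it. Let $v_\pm$ and $v_\flat$ be the components of $v$ in $V_\pm$ and $V_\flat$. For $0\leqslant k\leqslant L$ we have
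\[
|T^kv_+|\lesssim Me^{-\eps(L-k)},\qquad|T^kv_-|\lesssim Me^{-\eps k},\qquad|T^kv_\flat|\asymp|v_\flat| .
\]
In particular $|Q(v_++v_-)|\lesssim M^2e^{-\eps L}$. Also $|\psi(0)|,|\psi(L)|\lesssim M$. Since $Q(T^kv)>0$, we obtain
\begin{equation}\label{eq:poly}
\psi'(k)^2+|v_\flat|^2\lesssim M|\psi''|+M^2e^{-\eps L}\qquad\text{for }k=0\text{ and }k=L .
\end{equation}
As $L\psi''=\psi'(L)-\psi'(0)$, this gives $L^2\psi''^2\lesssim M|\psi''|+M^2e^{-\eps L}$, and so $|\psi''|\lesssim M/L^2$. Substituting back into \eqref{eq:poly} gives $|\psi'|+|v_\flat|\lesssim M/L$ on $[0,L]$. Hence $|\psi|\lesssim M$ on $[0,L]$. We have shown that
\[
T^kv=\psi(k)w+E_k,\qquad|\psi(k)|\lesssim M,\qquad\sum_{k=0}^L|E_k|\lesssim M .
\]

Join $y_1$ to $y_2$ by going up to the height $r_0+\theta$, then across, then down. On $H$ we have $g_\tau\asymp|\dd\zeta|^2$, and $\ln\|\cdot\|$ is uniformly Lipschitz in $\zeta$ for every flat section, by Fact~\ref{fact:Simpson}(1). So the vertical sides have $g_v$-length $\lesssim Me^{C\theta}$. By Lemma~\ref{lem:qh}, the $k$-th unit piece of the horizontal side has $g_v$-length $\lesssim Me^{-\eps\theta}+|E_k|e^{C\theta}$. The total length is $\lesssim M(Le^{-\eps\theta}+e^{C\theta})$. Taking $\theta=(\ln L)/(C+\eps)$ finishes the proof.
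\end{proof}

\section{Proof of Main Results}\label{sec:main}

Let $\tS$ be the complement in $\tX$ of the open loxodromic horoballs, and let $d_\Sigma\geqslant d$ be its hyperbolic path metric. For points of $\tS$, a bound on $d$ gives a bound on $d_\Sigma$: replace each chord through a removed horoball by the horocyclic arc. A point is \textbf{admissible} if it is thick or lies in a cuspidal horoball. We will prove the following.

\begin{theorem}\label{thm:dom}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that no puncture is degenerate. Then
\[
\alpha_2(\mu(x,y))\geqslant\eps\,d_\Sigma(x,y)-C\qquad\text{for all admissible }x,y .
\]
\end{theorem}

\subsection{Excursions}

Assume that no puncture is degenerate. Fix an admissible point $x$ and a vector $v\in U_x$ with $Q(v)=1$. Let $y$ be admissible, and let $\chi$ be a \emph{minimizing} $g_v$-geodesic from $x$ to $y$. Along $\chi$ put $P=1+p$. By Proposition~\ref{prop:mono} and \eqref{eq:f}, $P$ is increasing, and
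\begin{equation}\label{eq:P}
P(x)=1,\qquad P\leqslant2f,\qquad\dd P\geqslant f\,\dd\ell_\gap\geqslant\tfrac12P\,\dd\ell_\gap .
\end{equation}

\begin{lemma}\label{lem:thick}
There is a constant $C_0\geqslant1$ such that $f\leqslant C_0P$ at $x$ and at every thick point of $\chi$.
\end{lemma}

\begin{proof}
At $x$ we have $f=P=1$. The hyperbolic $1$-neighborhood of the thick part is cocompact. On it, $g_\gap\asymp g_\hyp$ and $\ln\|v\|$ is uniformly Lipschitz. Let $y_1$ be a thick point of $\chi$. If $d(x,y_1)\leqslant1$, then $f(y_1)\lesssim1\leqslant P(y_1)$. Otherwise, on its way to $y_1$, the path $\chi$ runs from the boundary of the unit ball about $y_1$ to its center. Then \eqref{eq:P} gives $P(y_1)\gtrsim f(y_1)$.
\end{proof}

An \textbf{excursion} of $\chi$ is the closure of a maximal subarc contained in an open horoball. Its initial point is thick or equal to $x$. Its final point is thick or equal to $y$.

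\begin{lemma}\label{lem:exc}
There are constants $C_1,\eps_1>0$ with the following property. For every excursion from $y_1$ to $y_2$ with $d(y_1,y_2)\geqslant1$, there are an admissible point $y'$ and a number $\ell\geqslant\frac12d(y_1,y_2)$ such that
\[
d_\Sigma(y',y_2)\leqslant2\ell,\qquad f(y')\leqslant C_1e^{-\eps_1\ell}f(y_2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:P} and Lemma~\ref{lem:thick},
\begin{equation}\label{eq:lower}
f\geqslant\tfrac12P\geqslant\tfrac12P(y_1)\gtrsim f(y_1)\quad\text{along the whole excursion.}
\end{equation}
In particular $f(y_1)\lesssim f(y_2)$. If the horoball is cuspidal, apply Lemma~\ref{lem:mid} to the hyperbolic segment from $y_1$ to $y_2$. If it is loxodromic, both points lie on its boundary, and we apply Lemma~\ref{lem:mid} to the horocyclic arc between them.

If it is quasi-hyperbolic, both points again lie on its boundary. Let $L\geqslant1$ be their distance in the coordinate $\zeta$. By \eqref{eq:lower} and Proposition~\ref{prop:Higgs}, the excursion has $g_v$-length $\gtrsim Lf(y_1)$. It is minimizing, so Lemma~\ref{lem:short} gives $Lf(y_1)\lesssim L^{1-\eps}f(y_2)$. Take $y'=y_1$ and $\ell=\frac12d(y_1,y_2)$. Then $\ell\leqslant\ln L+C$, so $f(y')\lesssim e^{-\eps\ell}f(y_2)$. Finally $d_\Sigma(y_1,y_2)=2\ell$, because the horoball is convex and lies in $\tS$.
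\end{proof}

\subsection{Establish the Domination Property}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Fix $\Lambda\geqslant1$ with $2C_0C_1e^{-\eps_1\Lambda/2}\leqslant\frac12$. Call an excursion \emph{long} if its endpoints are at hyperbolic distance at least $\Lambda$. There are finitely many long excursions. Let $y_2$ be the final point of the last one, or let $y_2=x$ if there is none. Let $\chi'$ be the part of $\chi$ from $y_2$ to $y$.

\emph{Step 1: the arc $\chi'$.} By cocompactness there is $\ell_0>0$ such that a path of $g_\gap$-length at most $\ell_0$ starting at a thick point has hyperbolic length at most $1$. From a thick point of $\chi'$, follow $\chi'$ for $g_\gap$-length $\ell_0$, and then on to the end of the current excursion, if there is one. Stop if $y$ is reached. This move ends at a thick point or at $y$, within hyperbolic distance $1+\Lambda$ of its start. So it covers a bounded $d_\Sigma$-distance. If $y_2$ is not thick, we first pass to the end of the excursion containing it, again at bounded cost. We reach $y$ in at most $2+\ell_\gap(\chi')/\ell_0$ moves. By \eqref{eq:P},
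\begin{equation}\label{eq:tail}
d_\Sigma(y_2,y)\lesssim1+\ell_\gap(\chi')\leqslant1+2\ln\frac{P(y)}{P(y_2)} .
\end{equation}

\emph{Step 2: descent.} We claim that for each admissible $y$, one of the following holds:
\begin{itemize}
\item[(a)] $d_\Sigma(x,y)\lesssim1+\ln f(y)$;
\item[(b)] there is an admissible $y'$ with $f(y')\leqslant\frac12f(y)$ and $d_\Sigma(y',y)\lesssim\ln(f(y)/f(y'))$.
\end{itemize}
If there is no long excursion, then \eqref{eq:tail} gives (a). Otherwise $y_2$ is thick or equal to $y$. In both cases \eqref{eq:P} and Lemma~\ref{lem:thick} give
\[
1\leqslant\frac{P(y)}{P(y_2)}\leqslant\frac{2C_0f(y)}{f(y_2)} .
\]
Apply Lemma~\ref{lem:exc} to the last long excursion. It gives $y'$ and $\ell\geqslant\Lambda/2$ with
\[
f(y')\leqslant2C_0C_1e^{-\eps_1\ell}f(y)\leqslant\tfrac12f(y).
\]
It also gives $d_\Sigma(y',y_2)\leqslant2\ell\leqslant\frac2{\eps_1}\ln\big(C_1f(y_2)/f(y')\big)$. Adding \eqref{eq:tail}, and noting that both logarithms below are non-negative,
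\[
d_\Sigma(y',y)\lesssim1+\ln\frac{C_1f(y_2)}{f(y')}+\ln\frac{2C_0f(y)}{f(y_2)}\lesssim\ln\frac{f(y)}{f(y')} .
\]
This is (b).

\emph{Step 3: iteration.} In case (b), repeat the argument with $y'$ in place of $y$, keeping $x$ and $v$. Since $f\geqslant1$, we reach case (a) after finitely many steps. The logarithms telescope, so $d_\Sigma(x,y)\lesssim1+\ln f(y)$ for every admissible $y$. The constants do not depend on $x$ or $v$, and the theorem follows from \eqref{eq:cosh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:split} and Proposition~\ref{prop:Higgs}, Theorem~\ref{thm:gap} applies and shows that $\rho$ is discrete and faithful.

(1) Suppose no puncture is degenerate. The orbit of $x_0$ is admissible and $d_\Sigma\geqslant d$, so Theorem~\ref{thm:dom} gives almost-domination. Conversely, consider a degenerate puncture. By \eqref{eq:table} and Fact~\ref{fact:Simpson}(4), $N$ has a single non-trivial Jordan block, of size $3$. Hence both $\|T^k\|$ and $\|\wedge^2T^k\|$ are $\asymp k^2$. Their ratio is $e^{\alpha_2(\mu(T^k))}$, so $\alpha_2(\mu(T^k))$ is bounded. Since $d(x_0,\sigma^kx_0)\to\infty$, the representation is not almost dominated.

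(2) Suppose every puncture is cuspidal or loxodromic. Then every point of $\tS$ is admissible. The harmonic map is Lipschitz on $\tS$, by Fact~\ref{fact:Simpson}(3) and the cocompactness of the thick part. The surface $\tS/\Gamma$ is bi-Lipschitz to the convex core of a hyperbolic surface with a cusp for each cuspidal puncture and a funnel for each loxodromic one. So Theorem~\ref{thm:dom} and Fact~\ref{fact:KLP} show that $\rho$ is Anosov relative to the subgroups of the cuspidal punctures.

Conversely, at a degenerate puncture $\alpha_2(\mu(T^k))$ is bounded. At a quasi-hyperbolic one, $T$ has exactly one eigenvalue of modulus greater than $1$. By Fact~\ref{fact:ZZ}, neither can happen for a relatively Anosov representation.

(3) If every puncture is loxodromic, (2) applies with $\mathcal P=\emptyset$. Conversely, if $\rho$ is Anosov, then each $T$ is $\alpha_2$-proximal by Fact~\ref{fact:ZZ}. By Fact~\ref{fact:Simpson}(2) this means $\kappa_j\notin[0,\infty)$.
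\end{proof}

\subsection{Examples}

\begin{example}[All four types occur]\label{ex:pants}
Take $n=1$, $\oX=\mathbb P^1$ and $D=\{0,1,\infty\}$, so that $\KK_\oX(D)=\OO(1)$. Use zero weights, $\LL_1=\OO$, $\LL_2=\OO(-1)$ and $\tau=1$. Then $\beta\in\mathrm H^0(\OO(1))$ and $\gamma\in\mathrm H^0(\OO(2))$, and a residue vanishes exactly when the section vanishes at that puncture. Choose $\beta\neq0$, and let $\gamma\neq0$ vanish at $1$ and $\infty$. The Higgs bundle is stable because $\gamma\neq0$ \cite[Theorem 1.3]{Zha}. It satisfies assumption A, and $\pardeg\LL_1=0<1$. The punctures $1$ and $\infty$ are cuspidal.

If $\beta(0)=0$, the puncture $0$ is degenerate. Then $\rho$ is discrete and faithful but not almost dominated. If $\beta(0)\neq0$, replacing $\gamma$ by $e^{\iu\theta}\gamma$ rotates the non-zero number $\kappa$ attached to the puncture $0$. All the representations on this circle are almost dominated, and exactly one of them is not relatively Anosov.
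\end{example}

\begin{example}[Assumption A cannot be dropped]\label{ex:noA}
Take $n=1$ and $\oX=\mathbb P^1$. Let $z_1\neq z_2$ lie in the upper half-plane, and let $D=\{z_1,z_2,\bar z_1,\bar z_2\}$. Use zero weights, trivial bundles $\LL_i$, and
\[
\tau=\frac{\dd z}{(z-z_1)(z-z_2)},\qquad\gamma=\frac{\dd z}{(z-\bar z_1)(z-\bar z_2)},\qquad\beta=\tau+\gamma .
\]
This Higgs bundle is $\alpha_1$-cyclic, and $\pardeg\LL_1=0<2$. Assumption A fails at $\bar z_1$ and $\bar z_2$. The differential $2\tau\gamma\beta^2$ has poles of order $3$, so the quartic factor of the characteristic polynomial is irreducible. The only proper non-zero invariant subbundles are therefore $\ker\Phi$ and its orthogonal. Neither is isotropic, so the Higgs bundle is stable. At each puncture the residue is a single nilpotent Jordan block of size $5$. Hence $\alpha_2(\mu(T^k))\to\infty$ at all four punctures.

Let $h_1,h_2$ be the harmonic metrics of $\LL_1,\LL_2$ in the trivializations. The pair $(h_1(\bar z),h_2(\bar z)^{-1})$ solves the same equations, so it equals $(h_1,h_2)$ by uniqueness. Along the circle $\R\cup\{\infty\}$ we therefore have $h_2=1$, and the normal derivative of $h_1$ vanishes. So along this circle the unit frame $e_1$ is $\nabla$-parallel, $c=\bar t$, and $b$ is real. By \eqref{eq:phi}, the real vector $\iu(e_1-e_{-1})$ is then killed by $\phi+\phi^*$, so it is flat along the circle.

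The circle represents an element $\sigma$ of infinite order. For $x$ on a lift of it, the planes $U_x$ and $U_{\sigma^kx}$ share a non-zero vector. Thus $\alpha_2(\mu(x,\sigma^kx))=0$ for all $k$, and $\rho$ is not almost dominated.
\end{example}

\end{document}
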